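\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{lg}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Iw}{\mathrm{I}}
\newcommand{\Iwu}{\mathrm{I}_{\mathrm{u}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\Sf}{S_{\mathrm{f}}}
\newcommand{\WCox}{W^{\mathrm{Cox}}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IC}{\mathscr{I}\hspace{-1pt}\mathscr{C}}
\newcommand{\pH}{{}^{\mathrm{p}}\hspace{-1.5pt}\mathscr{H}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
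\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\Du}{\mathsf{D}_{\mathrm{u}}}
\newcommand{\Pu}{\mathsf{P}_{\mathrm{u}}}
\newcommand{\hD}{\widehat{\mathsf{D}}}
\newcommand{\hDel}{\widehat{\Delta}}
\newcommand{\hnab}{\widehat{\nabla}}
\newcommand{\hT}{\widehat{\mathscr{T}}}
\newcommand{\hXi}{\widehat{\Xi}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Wak}{\mathscr{W}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scQ}{\mathscr{Q}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\rmZ}{\mathrm{Z}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
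\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Wall-crossing and the regular unipotent centralizer]{Wall-crossing, central sheaves and the regular unipotent centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov, Riche and Rider have identified the ``regular quotient'' of the category of Iwahori-equivariant modular perverse sheaves on an affine flag variety with the category of representations of the centralizer of a regular unipotent element in the Langlands dual group. We give a short proof of this theorem, which avoids Iwahori--Whittaker sheaves, the tilting property of central sheaves and the geometry of the Springer resolution. We show by wall-crossing that central sheaves generate the regular quotient, and we identify the resulting Tannakian group by counting elements of bounded length in the affine Weyl group. No lower bound on the characteristic is needed.
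\end{abstract}

\maketitle

\section{Introduction}

\subsection{The regular quotient of the affine Hecke category}

The affine Hecke algebra of a reductive group has a constructible and a coherent categorification. They are equivalent, by~\cite{be2} for coefficients of characteristic $0$ and by~\cite{brr,br2,br3} for modular coefficients. The modular equivalence is built on the main theorem of~\cite{brr}, which describes the part of the constructible category lying over the regular unipotent class. The purpose of this paper is to give a simpler proof of that theorem.

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, with a Borel subgroup $B$, a maximal torus $T \subset B$ and root system $\fR$. Let $\bk$ be an algebraic closure of $\mathbb{F}_\ell$, where $\ell \neq p$, and let $G^\vee$ be the Langlands dual group over $\bk$. Let $\Iw$ be the Iwahori subgroup attached to $B$, let $\Fl$ be the affine flag variety, and let $\sfP$ be the category of $\Iw$-equivariant $\bk$-perverse sheaves on $\Fl$. The \emph{regular quotient} $\sfP^0$ is the Serre quotient of $\sfP$ in which the simple objects with positive-dimensional support are killed. Convolution, followed by $\pH^0$, makes $\sfP^0$ a monoidal category. The geometric Satake equivalence and Gaitsgory's central functor provide a monoidal functor
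\[
\sZ^0 : \Rep(G^\vee) \to \sfP^0,
\]
equipped with a monodromy automorphism. Centers and centralizers will always be scheme-theoretic.

\begin{thm}
\label{thm:main}
Assume that $X^*(T)/\Z\fR$ has no $\ell$-torsion. There exist a regular unipotent element $\su \in G^\vee$ and a monoidal equivalence
\[
\Phi : \sfP^0 \simto \Rep(\rmZ_{G^\vee}(\su))
\]
such that $\Phi \circ \sZ^0$ is isomorphic, as a monoidal functor, to the restriction functor. Under this isomorphism the monodromy corresponds to the action of $\su$.
\end{thm}

In~\cite{brr} this is proved under two assumptions. The first is that either $\ell$ is very good, or $X^*(T)/\Z\fR$ is free and $X_*(T)/\Z\fR^\vee$ has no $\ell$-torsion. Each alternative implies our hypothesis. The second is a lower bound on $\ell$ depending on the type (for instance $\ell>31$ in type $\mathbf{E}_8$), which we do not need.

\subsection{Earlier work}

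For $\overline{\mathbb{Q}}_\ell$-coefficients the theorem goes back to~\cite{be1,ab}; see also~\cite[\S 7.2]{ar}. The proof in~\cite{brr} rests on the fact that Iwahori--Whittaker averages of the central sheaves of tilting modules are tilting. That fact is obtained type by type, from the generation results for tilting modules of~\cite{jmw} and from the Jordan blocks of $\su$ on quasi-minuscule modules. It is then combined with a comparison of the antispherical and Iwahori--Whittaker categories, and with a study of the subgroups of $\rmZ_{G^\vee}(\su)$ based on cohomology vanishing and good filtrations for the Springer resolution~\cite{klt}.

Taylor~\cite{taylor} has recently given a uniform proof of the tilting property, for Betti sheaves with integer coefficients, by microlocal analysis of automorphic sheaves. In the same setting Dhillon and Taylor~\cite{dt} prove an integral form of the whole equivalence between the two categorifications. In view of these works the range of primes in Theorem~\ref{thm:main} is to be expected. Our point is that the theorem does not require the tilting property at all.

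\subsection{Strategy of proof}

The essential case is that of an adjoint group, of rank $r$ say. We prove three statements.
\begin{enumerate}[label=(\roman*)]
\item
\label{it:intro-1}
Every object of $\sfP^0$ is a subquotient of a central sheaf. By Tannakian formalism it follows that $\sfP^0 \cong \Rep(H)$ for a subgroup scheme $H \subset \rmZ_{G^\vee}(\su)$, where $\su$ is given by the monodromy.
\item
\label{it:intro-2}
The element $\su$ is regular.
\item
\label{it:intro-3}
We have $\dim H \geq r$.
\end{enumerate}
The known structure of $\rmZ_{G^\vee}(\su)$ then forces $H=\rmZ_{G^\vee}(\su)$.

The main new argument is the proof of~\ref{it:intro-1}. We drop $T$-equivariance and consider, in the regular quotient, the class $\sfC$ of subquotients of the objects $\Xi \star \sZ(V)$. Here $\Xi$ is the big tilting perverse sheaf on $G/B$ and $\sZ(V)$ is a central sheaf. It is immediate that $\sfC$ is stable under wall-crossing for the \emph{finite} simple reflections. A computation on one open orbit shows that it is stable under the extended affine braid group. In this group every simple reflection is conjugate to a finite one, so $\sfC$ is stable under all wall-crossing functors. It therefore contains all tilting objects, hence all objects.

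Each wall-crossing costs one tensor factor of a fixed representation, and the affine Weyl group has about $n^r$ elements of length at most $n$. This gives~\ref{it:intro-3}. For~\ref{it:intro-2} we restrict $\Xi \star \sZ(V)$ to a projective line and apply the localization theorem.

Several ingredients are borrowed. The Tannakian step is due to Bezrukavnikov~\cite{be1}, and its extension to countable fields to~\cite{brr}; we include a condensed proof. The reduction of~\ref{it:intro-2} to a two-step quotient of a central sheaf, and the idea of the final change of group, are also taken from~\cite{brr}. The conjugacy of affine and finite simple reflections is a familiar device, see~\cite[\S 2.1]{bm} and~\cite[Lemma~3.1]{br2}. Our proof of~\ref{it:intro-1} was suggested by an analogy with Bott's generating varieties for the homology of loop groups~\cite{bott}. No result of~\cite{brr} is assumed.

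\subsection{Contents}

Section~\ref{sec:prelim} lists the known results that we use. Apart from the classical description of the component group of $\rmZ_{G^\vee}(\su)$, they are among the tools of~\cite{brr} as well. Section~\ref{sec:generation} proves the quantitative form of~\ref{it:intro-1}, and Section~\ref{sec:tannaka} constructs $H$ and $\su$. Statement~\ref{it:intro-2} is proved in Section~\ref{sec:regularity}. In Section~\ref{sec:proof} we prove~\ref{it:intro-3} and conclude.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The affine Weyl group}

We choose the positive roots so that $B$ is the negative Borel subgroup, and write $2\rho$ for their sum. Let $\Wf$ be the Weyl group, with simple reflections $\Sf$ and longest element $w_0$. Let $W=\Wf \ltimes X_*(T)$, and write $\st(\mu)$ for the translation by $\mu$. We have $W=\WCox \rtimes \Omega$, where $\WCox$ is a Coxeter group with generators $S \supset \Sf$ and $\Omega$ consists of the elements of length $0$. The length of $w$ is denoted by $|w|$. For $x \in \Wf$ it is given by
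\[
|x\st(\mu)| = \sum_{\beta>0} |\langle \mu,\beta\rangle + \epsilon_\beta|,
\]
where $\epsilon_\beta=0$ if $x\beta>0$ and $\epsilon_\beta=1$ otherwise. Let $\mu^+$ be the dominant conjugate of $\mu$, and let $n(\mu)$ be the number of roots $\beta>0$ with $\langle \mu,\beta\rangle<0$. Then for $x \in \Wf$ we have
\begin{gather}
\label{eqn:length-bound}
|x\st(\mu)| \leq |w_0| + \langle \mu^+,2\rho\rangle - n(\mu), \\
\label{eqn:length-add}
|x\st(\lambda)| = |\st(w_0\lambda)x| = |x| + \langle \lambda,2\rho\rangle \quad \text{if $\lambda$ is dominant.}
\end{gather}

\subsection{Centralizers of regular unipotent elements}
\label{ss:centralizer}

Let $u \in G^\vee$ be regular unipotent, and let $U^\vee$ be the unipotent radical of the Borel subgroup containing it. The group $\rmZ_{U^\vee}(u)$ is smooth, and its dimension is the semisimple rank. If $X^*(T)/\Z\fR$ has no $\ell$-torsion, then
\begin{equation}
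\label{eqn:centralizer}
\rmZ_{G^\vee}(u) = \rmZ(G^\vee) \times \rmZ_{U^\vee}(u);
\end{equation}
see~\cite{steinberg} and~\cite[Lemma~3.4, Corollary~3.11]{cotner}. If $\ell$ is good, then $\rmZ_{U^\vee}(u)$ is connected~\cite{springer}. If $\ell$ is bad and $G^\vee$ is quasi-simple, its component group is generated by the image of $u$; see~\cite{springer,lou}, or the summary in~\cite[\S 9]{bonnafe}. This last fact is not needed for the primes allowed in~\cite{brr}, which are all good.

\subsection{Perverse sheaves on the affine flag variety}
\label{ss:perverse}

Let $\Iwu$ be the pro-unipotent radical of $\Iw$. We denote by $\sfD$ and $\Du$ the $\Iw$-equivariant and $\Iwu$-equivariant derived categories of $\Fl$, and by $\sfP$ and $\Pu$ their perverse hearts. The category $\sfD$ is monoidal for the convolution $\star$, with unit $\delta$, and it acts on $\Du$ on the right. The forgetful functor is omitted from the notation.

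For $w \in W$ we have an orbit $\Fl_w$, which is an affine space of dimension $|w|$, and the standard, costandard and simple objects $\Delta_w$, $\nabla_w$, $\IC_w$ of $\sfP$. The $\IC_w$ are also the simple objects of $\Pu$. Let $\Fl_{\leq n}$ be the union of the orbits of dimension at most $n$. For $s \in S$, let $\pi_s$ be the projection from $\Fl$ to the partial affine flag variety of type $s$, so that $\scF \star \IC_s \cong \pi_s^*\pi_{s*}\scF[1]$. We call a complex \emph{negligible} if no $\IC_\omega$ with $\omega \in \Omega$ is a composition factor of its perverse cohomology sheaves.

\begin{enumerate}[label=(P\arabic*)]
\item
\label{P:braid}
If $|wy|=|w|+|y|$, then $\Delta_w \star \Delta_y \cong \Delta_{wy}$ and $\nabla_w \star \nabla_y \cong \nabla_{wy}$. The objects $\Delta_w$ and $\nabla_{w^{-1}}$ are inverse to each other. If $w \in \WCox \omega$ with $\omega \in \Omega$, then $\IC_\omega$ is the socle of $\Delta_w$ and the top of $\nabla_w$, and all their other composition factors are negligible. See~\cite[\S 2]{bbm} and~\cite[Chap.~4]{ar}.
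\item
\label{P:hw}
The objects of $\Pu$ supported on a closed finite union of orbits form a highest weight category~\cite[\S\S 3.2--3.3]{bgs}. In particular there are indecomposable tilting objects $\scT_w$, and every object of such a category is a subquotient of one of its tilting objects~\cite[Proposition~7.17]{riche}.
\item
\label{P:monodromy}
Let $A$ be either $T$ or the group $\Gm$ of loop rotations. Fix a generator of $\Z_\ell(1)$. Then $X_*(A)$ acts on each object of $\Pu$ by unipotent \emph{monodromy} automorphisms, which commute with all morphisms. This action is trivial if and only if the object is $A$-equivariant. See~\cite{verdier} and~\cite[\S 2, \S 10.1]{br1}.
\end{enumerate}

Let $\fm \subset \bk[X_*(T)]$ be the augmentation ideal. By~\ref{P:monodromy}, $\sfP$ is the full subcategory of $\Pu$ of objects killed by $\fm$. Since convolution on the right commutes with the left action of $T$, the $T$-monodromy of $\scF \star \scG$ is induced by that of $\scF$.

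\subsection{Central sheaves}
\label{ss:central}

For $\mu=\mu_1-\mu_2$ with $\mu_1,\mu_2$ dominant, the Wakimoto sheaf $\Wak_\mu = \nabla_{\st(\mu_1)} \star \Delta_{\st(-\mu_2)}$ is perverse, invertible and supported on $\overline{\Fl_{\st(\mu)}}$. Let $\sZ : \Rep(G^\vee) \to \sfP$ be the composition of the Satake equivalence~\cite{mv} with Gaitsgory's functor. The following properties are due to Gaitsgory~\cite{gaitsgory} (see also his appendix to~\cite{be1}) and to Arkhipov and Bezrukavnikov~\cite{ab}. Proofs for our coefficients are given in~\cite{ar}.

\begin{enumerate}[label=(Z\arabic*)]
\item
\label{Z:central}
The functor $\sZ$ is exact and monoidal, and $(-)\star\sZ(V)$ is t-exact. There are natural isomorphisms $\sigma_{V,\scF} : \sZ(V) \star \scF \simto \scF \star \sZ(V)$ for $\scF \in \sfD$, and $\sigma_{V,\sZ(V')}$ is the image of the symmetry $V \otimes V' \simto V' \otimes V$.
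\item
\label{Z:monodromy}
The monodromy automorphisms $\sm_V$ of the objects $\sZ(V)$ form an automorphism of the monoidal functor $\sZ$. Each $\sm_V$ is inverse to the loop rotation monodromy of $\sZ(V)$.
\item
\label{Z:Wakimoto}
The object $\sZ(V)$ has an increasing filtration $F^\bullet \sZ(V)$ which is functorial and exact in $V$ and compatible with tensor products. Its graded pieces are
\[
\mathrm{gr}^n \sZ(V) \cong \bigoplus_{\langle \mu,2\rho\rangle=n} \Wak_\mu^{\oplus \dim V_\mu}.
\]
\end{enumerate}

The connected components of $\Fl$ are indexed by $\Omega \cong X^*(\rmZ(G^\vee))$. By~\ref{Z:Wakimoto}, if $\rmZ(G^\vee)$ acts on $V$ through $\omega$, then $\sZ(V)$ is supported on the component $\omega$.

\subsection{The big tilting object and free-monodromic sheaves}
\label{ss:tilting}

Set $\Xi:=\scT_{w_0}$, a perverse sheaf on $G/B \subset \Fl$. The first two facts below concern only the finite flag variety.

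\begin{enumerate}[label=(T\arabic*)]
\item
\label{T:Xi}
Among the objects of $\Pu$ supported on $G/B$, $\Xi$ is both the projective cover and the injective hull of $\delta$. It has a standard filtration starting with the subobject $\Delta_{w_0}$ and a costandard filtration ending with the quotient $\nabla_{w_0}$. In both, each $x \in \Wf$ occurs once. We have $\Xi \star \IC_s=0$ for $s \in \Sf$, and consequently $\Xi \star \Delta_x \cong \Xi \cong \Xi \star \nabla_x$ for $x \in \Wf$. See~\cite{bbm,br1}.
\item
\label{T:End}
If $G$ is adjoint, the monodromy $\bk[X_*(T)] \to \End(\Xi)$ is surjective, and $\dim \End(\Xi)=\#\Wf$. This is part of the Endomorphismensatz of~\cite[\S\S 9--10]{br1}, which holds for all $\ell$.
\end{enumerate}

Intertwining and wall-crossing functors on $\Du$ are conveniently written as convolutions with free-monodromic sheaves. We need only the following formal properties, for which see~\cite[\S 4, Appendices~A and~C]{by}, \cite[\S\S 5--7]{br1} and the reminder in~\cite[\S 6]{br2}. They are independent of the theorem to be proved.

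\begin{enumerate}[label=(T\arabic*),resume]
\item
\label{T:action}
There is a monoidal triangulated category $(\hD,\star)$ acting on $\Du$ on the left, and this action commutes with the right action of $\sfD$. In particular $X \star \scF \cong (X \star \delta) \star \scF$ for $X \in \hD$ and $\scF \in \sfD$.
\item
\label{T:kernels}
There are objects $\hDel_w$, $\hnab_w$ and $\hXi$ of $\hD$ whose convolutions with $\delta$ are $\Delta_w$, $\nabla_w$ and $\Xi$. The $\hDel_w$ and $\hnab_w$ satisfy the product and inversion formulas of~\ref{P:braid}, and $\hDel_e=\hnab_e$ is the unit. For $s \in \Sf$ there is an object $\hT_s$ with distinguished triangles
\begin{equation}
\label{eqn:triangles}
\hDel_s \to \hT_s \to \hDel_e \xrightarrow{[1]}, \qquad \hnab_e \to \hT_s \to \hnab_s \xrightarrow{[1]}.
\end{equation}
\end{enumerate}

\section{Central sheaves generate the regular quotient}
\label{sec:generation}

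From here until the end of~\S\ref{ss:description-H} we assume that $G$ is adjoint, of rank $r$. In particular $\Omega$ is finite.

\subsection{Statement}

Let $\Pi : \Pu \to \Pu^0$ be the Serre quotient by the negligible objects. Its simple objects are the $\Pi(\IC_\omega)$ with $\omega \in \Omega$. Since $\sfP$ is closed under subquotients in $\Pu$, the category $\sfP^0$ is the full subcategory of $\Pu^0$ of objects killed by $\fm$. We have $\sZ^0=\Pi \circ \sZ$. For $\scF$ in $\Pu^0$ we write $\len(\scF)$ for its length, and $\langle \scF \rangle$ for the class of subquotients of finite direct sums of copies of $\scF$.

\begin{thm}
\label{thm:generation}
There exist $V_0 \in \Rep(G^\vee)$ and $c>0$ such that, for all $n \geq 1$, the class $\langle \sZ^0(V_0^{\otimes (n+1)}) \rangle$ contains:
\begin{enumerate}
\item
\label{it:gen-1}
the image of every object of $\sfP$ supported on $\Fl_{\leq n}$;
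\item
\label{it:gen-2}
an object with simple top and of length at least $cn^r$.
\end{enumerate}
\end{thm}

The proof is given in~\S\ref{ss:proof-generation}. We will use the following observation: if the top (resp.~socle) of $\scF \in \Pu$ is simple and not negligible, then $\Pi(\scF)$ has simple top (resp.~socle). Indeed such an object has no nonzero negligible quotient (resp.~subobject), so that its morphisms to (resp.~from) each $\IC_\omega$ are the same in $\Pu$ and in $\Pu^0$.

\subsection{Convolution in the regular quotient}
\label{ss:convolution}

We call a complex \emph{almost perverse} if its perverse cohomology in nonzero degrees is negligible. We call $X \in \hD$ \emph{admissible} if $X \star \delta$ is almost perverse. All the objects in~\ref{T:kernels} are admissible.

\begin{lem}
\label{lem:exact}
Convolution followed by $\Pi \circ \pH^0$ induces a bifunctor $\Pu^0 \times \sfP^0 \to \Pu^0$ which is exact in each variable. Admissible objects are stable under $\star$. In the same way, each admissible $X$ induces an exact endofunctor of $\Pu^0$, which multiplies lengths by the length of $\Pi\, \pH^0(X \star \delta)$. These operations inherit the associativity isomorphisms.
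\end{lem}

\begin{proof}
If $|w|>0$, then $\IC_w$ is a pullback under some $\pi_s$. The same is then true of $\scF \star \IC_w$ for any $\scF \in \Du$, so this complex is negligible. If $\omega \in \Omega$, the functor $(-)\star\IC_\omega$ is t-exact and sends $\IC_y$ to $\IC_{y\omega}$. Using~\ref{T:action} and d\'evissage to simple objects, we see that convolution on either side with an object of $\sfP$ (on the left, of $\Pu$), or on the left with an admissible object, preserves both negligible and almost perverse complexes. Exactness follows from the long exact sequence of perverse cohomology, and the claim on lengths can be checked on simple objects. Finally, an almost perverse complex is linked to its $\pH^0$ by truncation morphisms with negligible cones, which gives associativity.
\end{proof}

We denote these operations by $\star$ again, and omit $\Pi$ when it is clear that we work in $\Pu^0$. In $\Pu^0$ we set
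\[
\sfC(V) := \langle \Xi \star \sZ(V) \rangle, \qquad \sfC := \bigcup_{V \in \Rep(G^\vee)} \sfC(V).
\]
Let $X$ be admissible. Since $X \star (\Xi \star \sZ(V')) \cong (X \star \Xi) \star \sZ(V')$, exactness shows that
\begin{equation}
\label{eqn:cost}
X \star \Xi \in \sfC(V) \quad \Longrightarrow \quad X \star \sfC(V') \subset \sfC(V \otimes V') \ \text{ for all $V'$.}
\end{equation}
Let $\sfK$ be the class of admissible objects $X$ such that $X \star \Xi \in \sfC$. By~\eqref{eqn:cost}, \emph{$\sfK$ is stable under $\star$}.

By~\ref{T:Xi}, any perverse sheaf supported on $G/B$ becomes in $\Pu^0$ a quotient of a direct sum of copies of $\Xi$. If $X \star \delta$ is supported on $G/B$, so is $X \star \Xi$, by d\'evissage. Therefore
\begin{equation}
\label{eqn:finite}
\hDel_s, \ \hnab_s, \ \hT_s \in \sfK \quad \text{for $s \in \Sf$.}
\end{equation}

\subsection{Stability under the braid group}
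\label{ss:braid}

The complex $\Xi \star \Wak_\mu$ is supported on $G \cdot \overline{\Fl_{\st(\mu)}}$, which is the closure of the union of the orbits $\Fl_{x\st(\mu)}$ for $x \in \Wf$. Hence~\eqref{eqn:length-bound} gives
\begin{equation}
\label{eqn:support}
\dim \operatorname{supp}(\Xi \star \Wak_\mu) \leq |w_0| + \langle \mu^+,2\rho \rangle - n(\mu).
\end{equation}

\begin{prop}
\label{prop:braid}
For all $y \in W$, the objects $\hDel_y$ and $\hnab_y$ belong to $\sfK$.
\end{prop}

\begin{proof}
For $s \in \Sf$, the object $\hnab_{sy}$ is isomorphic to $\hnab_s \star \hnab_y$ or to $\hDel_s \star \hnab_y$. Similar formulas hold on the right, and for the objects $\hDel$. By~\eqref{eqn:finite} it therefore suffices to treat one element in each double coset of $\Wf$. We choose $v=\st(w_0\lambda)$ with $\lambda$ dominant. Let $V$ be the simple module of highest weight $\lambda$, and set
\[
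w := vw_0 = w_0\st(\lambda), \qquad \scM := \Xi \star \sZ(V) \in \Pu.
\]
We will show that, in $\Pu^0$, $\hnab_v \star \Xi$ is a quotient of $\scM$ and $\hDel_v \star \Xi$ is a subobject of $\scM$.

By~\ref{Z:central} and~\ref{T:Xi} we have
\begin{equation}
\label{eqn:invariance}
\scM \star \Delta_x \cong \scM \cong \scM \star \nabla_x \quad \text{for $x \in \Wf$.}
\end{equation}
By~\ref{Z:Wakimoto} and~\eqref{eqn:support}, the support of $\scM$ has dimension at most $|w|$. So the restriction and the corestriction of $\scM$ to the affine space $\Fl_w$ are constant sheaves placed in degree $-|w|$, and $\Ext^1(\scM,\nabla_w)=0=\Ext^1(\Delta_w,\scM)$. For $x \in \Wf$, the autoequivalence $(-) \star \nabla_{x^{-1}w_0}$ of $\Du$ fixes $\scM$ and, by~\eqref{eqn:length-add}, sends $\nabla_{vx}$ to $\nabla_w$. The same holds with standard objects. Hence
\begin{equation}
\label{eqn:Ext}
\Ext^1(\scM,\nabla_{vx})=0=\Ext^1(\Delta_{vx},\scM) \quad \text{for all $x \in \Wf$.}
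\end{equation}

By~\ref{Z:Wakimoto} there are a surjection $\sZ(V) \to \nabla_{\st(\lambda)}$ and an injection $\Delta_v \to \sZ(V)$. Convolving the former with $\Xi \twoheadrightarrow \nabla_{w_0}$ gives a morphism $f : \scM \to \nabla_w$. Convolving the latter on the left with $\delta \hookrightarrow \Xi$ and on the right with $\Delta_{w_0}$ gives, by~\eqref{eqn:invariance}, a morphism $g : \Delta_w \to \scM$. By Lemma~\ref{lem:exact}, $\Pi(f)$ is surjective and $\Pi(g)$ is injective.

Now $\hnab_v \star \Xi$ is perverse, and it surjects onto $\nabla_w$ with a kernel filtered by objects $\nabla_{vx}$. By~\eqref{eqn:Ext}, $f$ lifts to a morphism $\widetilde{f} : \scM \to \hnab_v \star \Xi$. Since $\hnab_v$ acts on $\Pu^0$ by an equivalence, $\Pi(\hnab_v \star \Xi)$ has simple top, and this top must be $\Pi(\nabla_w)$. Thus $\Pi(\widetilde{f})$ is surjective.

Dually, $\hDel_v \star \Xi$ contains $\Delta_w$, with a quotient filtered by objects $\Delta_{vx}$. So $g$ extends to a morphism $\hDel_v \star \Xi \to \scM$. In $\Pu^0$ this morphism is injective on the simple socle $\Pi(\Delta_w)$, hence injective.
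\end{proof}

\subsection{Wall-crossing}

\begin{lem}
\label{lem:conjugation}
For every $s \in S$ there is an object $\hT_s \in \sfK$ which fits in triangles~\eqref{eqn:triangles}.
\end{lem}

\begin{proof}
By~\eqref{eqn:finite} we may assume that $s \notin \Sf$, so that $s=\st(\theta^\vee)s_\theta$ for a root $\theta$. Since $G$ is adjoint and $\theta$ is $\Wf$-conjugate to a simple root, there is a coweight $\mu$ with $\langle \mu,\theta \rangle=1$. Then $s=\st(\mu)s_\theta\st(-\mu)$. Hence $s=ys'y^{-1}$ for some $s' \in \Sf$ and $y \in W$. Replacing $y$ by $ys'$ if necessary, we may assume that $sy=ys'$ has length $|y|+1$, so that $\hDel_s \star \hDel_y \cong \hDel_y \star \hDel_{s'}$. Conjugation by $\hDel_y$ thus sends $\hDel_{s'}$ to $\hDel_s$, and its inverse $\hnab_{s'}$ to $\hnab_s$. Therefore
\[
\hT_s := \hDel_y \star \hT_{s'} \star \hnab_{y^{-1}}
\]
fits in the required triangles. It belongs to $\sfK$ by~\eqref{eqn:finite} and Proposition~\ref{prop:braid}.
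\end{proof}

We now fix $V_0$, having the trivial module as a direct summand, such that $X \star \Xi \in \sfC(V_0)$ for each of the finitely many objects $X=\hT_s$ ($s \in S$) and $X=\hDel_\omega$ ($\omega \in \Omega$).

\begin{prop}
\label{prop:everything}
If $\scF \in \Pu$ is supported on $\Fl_{\leq n}$, then $\Pi(\scF) \in \sfC(V_0^{\otimes(n+1)})$. In particular, $\sfC$ contains all the objects of $\Pu^0$.
\end{prop}

\begin{proof}
The complex $\hT_s \star \Delta_y$ is an extension of $\Delta_y$ and $\Delta_{sy}$, in some order: use the first triangle in~\eqref{eqn:triangles} if $|sy|>|y|$, and the second one otherwise. Exchanging the two triangles, we see that $\hT_s \star \nabla_y$ is an extension of $\nabla_y$ and $\nabla_{sy}$. So if $w=s_1 \cdots s_j \omega$ is a reduced expression with $\omega \in \Omega$, the object
\[
\hT_{s_1} \star \cdots \star \hT_{s_j} \star \hDel_\omega \star \delta
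\]
is a tilting perverse sheaf in which $\Delta_w$ occurs once and all other standard objects have shorter labels. It therefore has $\scT_w$ as a direct summand. Since $\delta \subset \Xi$, \eqref{eqn:cost} shows that $\Pi(\scT_w) \in \sfC(V_0^{\otimes(n+1)})$ whenever $|w| \leq n$. We conclude by~\ref{P:hw}.
\end{proof}

\subsection{Back to equivariant sheaves}

It remains to remove the factor $\Xi$. For $\scF \in \Pu^0$ we set $\overline{\scF}:=\scF/\fm\scF \in \sfP^0$. By Proposition~\ref{prop:everything}, the action of $\bk[X_*(T)]$ on $\scF$ factors through its quotient $\End(\Xi)$, a local algebra of dimension $\#\Wf$ by~\ref{T:End}. Filtering $\scF$ by the subobjects $\fm^i\scF$, we obtain
\begin{equation}
\label{eqn:Nakayama}
\len(\scF) \leq \#\Wf \cdot \len(\overline{\scF}).
\end{equation}

\begin{lem}
\label{lem:retraction}
If $\scF,\scG \in \sfP^0$ and $\scF \in \langle \Xi \star \scG \rangle$, then $\scF \in \langle \scG \rangle$.
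\end{lem}

\begin{proof}
Consider the right exact functor
\[
\sfL : \Pu^0 \to \sfP^0, \qquad \sfL(\scE) := \overline{\hXi \star \scE}.
\]
By~\ref{T:Xi} and~\ref{T:End}, the multiplicity of $\delta$ in $\Xi/\fm\Xi$ is the dimension of $\End(\Xi)/\fm\End(\Xi)$, which is $1$. So $\sfL(\IC_\omega) \cong \overline{\Xi} \star \IC_\omega$ is simple for all $\omega \in \Omega$, and right exactness gives $\len \sfL(\scE) \leq \len(\scE)$. The opposite inequality follows from~\eqref{eqn:Nakayama}, because $\len(\hXi \star \scE)=\#\Wf \cdot \len(\scE)$. Thus $\sfL$ preserves lengths, and is therefore exact.

If $\scE \in \sfP^0$, then $\Xi \twoheadrightarrow \delta$ induces a surjection $\sfL(\scE)=\overline{\Xi \star \scE} \to \scE$, which is an isomorphism by comparison of lengths. Next, $\hXi \star \Xi$ is supported on $G/B$, so in $\Pu^0$ it is a quotient of some $\Xi^{\oplus m}$. Hence $\sfL(\Xi \star \scG)$ is a quotient of $(\overline{\Xi \star \scG})^{\oplus m} \cong \scG^{\oplus m}$. Finally, $\scF \cong \sfL(\scF) \in \langle \sfL(\Xi \star \scG) \rangle \subset \langle \scG \rangle$.
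\end{proof}

\subsection{Proof of Theorem~\ref{thm:generation}}
\label{ss:proof-generation}

Part~\eqref{it:gen-1} follows from Proposition~\ref{prop:everything} and Lemma~\ref{lem:retraction}.

For~\eqref{it:gen-2}, let $\scQ_n$ be the projective cover of $\delta$ among the objects of $\Pu$ supported on $\Fl_{\leq n}$. By reciprocity and~\ref{P:braid}, for $|w| \leq n$ the multiplicity $(\scQ_n : \Delta_w)=[\nabla_w : \delta]$ is $1$ if $w \in \WCox$ and $0$ otherwise. Each $\Pi(\Delta_w)$ is simple, so
\[
\len \Pi(\scQ_n) = \#\{w \in \WCox : |w| \leq n\}.
\]
On the coroot lattice, which has rank $r$, the function $\mu \mapsto |\st(\mu)|$ is the restriction of a norm. So this number is at least $c'n^r$ for some $c'>0$. The perverse sheaf $\scQ_n/\fm\scQ_n$ belongs to $\sfP$ and has top $\delta$. Its image in $\sfP^0$ has simple top, has length at least $c'n^r/\#\Wf$ by~\eqref{eqn:Nakayama}, and belongs to the required class by~\eqref{it:gen-1}. \qed

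\section{The Tannakian group of the regular quotient}
\label{sec:tannaka}

\subsection{Statement}

By Lemma~\ref{lem:exact}, $\sfP^0$ is an abelian monoidal category whose product is exact. Its objects have finite length, its simple objects are invertible, and its unit $\delta$ is simple with $\End(\delta)=\bk$. The structures in~\ref{Z:central} and~\ref{Z:monodromy} descend to $\sZ^0$.

\begin{prop}
\label{prop:tannaka}
There exist a unipotent element $\su \in G^\vee$, a closed subgroup scheme $H \subset \rmZ_{G^\vee}(\su)$, a monoidal equivalence $\Phi : \sfP^0 \simto \Rep(H)$, and a monoidal isomorphism between $\Phi \circ \sZ^0$ and the restriction functor under which $\sm_V$ corresponds to the action of $\su$.
\end{prop}

Given Theorem~\ref{thm:generation}\eqref{it:gen-1} this is formal. The argument below is that of~\cite[Proposition~1]{be1}, completed as in~\cite[\S 3]{brr} because $\bk$ is countable.

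\subsection{Proof of Proposition~\ref{prop:tannaka}}

We first make $\sfP^0$ symmetric. Write two given objects as subquotients $\scF$ of $\sZ^0(V)$ and $\scG$ of $\sZ^0(V')$. The image under $\sZ^0$ of the symmetry of $V \otimes V'$ is both $\sigma_{V,\sZ^0(V')}$ and the inverse of $\sigma_{V',\sZ^0(V)}$. By naturality of $\sigma$ it respects subobjects of either factor, so it induces an isomorphism $\scF \star \scG \simto \scG \star \scF$. This isomorphism is also induced by $\sigma_{V,\scG}$. It is therefore natural in $\scG$ and independent of the presentation of $\scG$, and the same holds for $\scF$. The axioms of a symmetry are inherited from $\Rep(G^\vee)$.

Now $\sZ^0(\scO(G^\vee))$ is a nonzero commutative algebra in the category of ind-objects of $\sfP^0$. Let $A$ be its quotient by a maximal ideal. Then $A$ is a simple $A$-module, so $\K:=\Hom(\delta,A)=\End_A(A)$ is a field containing $\bk$. The tensor identity provides isomorphisms of $A$-modules $A \star \sZ^0(V) \cong A \otimes_\bk V$, compatible with tensor products. By Theorem~\ref{thm:generation}\eqref{it:gen-1}, for each $\scF \in \sfP^0$ the module $A \star \scF$ is a subquotient of a finite direct sum of copies of $A$, hence is itself such a sum. It follows that
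\[
\phi(\scF) := \Hom(\delta, A \star \scF)
\]
is an exact symmetric monoidal functor to finite-dimensional $\K$-vector spaces, with $\phi(\sZ^0(V)) \cong \K \otimes_\bk V$. It is faithful since $\delta$ embeds in $A$. We extend it to ind-objects.

We claim that $\K=\bk$. The $\K$-algebra $\phi(A)$ is a quotient of $\K \otimes_\bk \scO(G^\vee)$, so it is finitely generated. As $\delta$ is simple, the algebra morphism $\K \otimes_\bk \delta \to A$ is injective, so $\phi(A)$ contains $\K \otimes_\bk \K$. Suppose that $a \in \K \smallsetminus \bk$. Then $1 \otimes a$ is transcendental over $\K \otimes 1$ and defines a dominant morphism $\mathrm{Spec}\, \phi(A) \to \mathbb{A}^1_\K$. By Chevalley's theorem its image misses only finitely many points. But it misses every $b \in \bk$, because $1 \otimes (a-b)$ is invertible. This proves the claim.

An object $\scF$ with $\dim\phi(\scF)=1$ is simple, hence invertible. By~\cite[Proposition~1.20, Theorem~2.11]{dm}, $\phi$ therefore identifies $\sfP^0$ with $\Rep(H)$ for an affine group scheme $H$, and $\sZ^0$ with restriction along a morphism $H \to G^\vee$. This morphism is a closed immersion by Theorem~\ref{thm:generation}\eqref{it:gen-1} and~\cite[Proposition~2.21(b)]{dm}. Finally, the maps $\phi(\sm_V)$ form a unipotent tensor automorphism of the forgetful functor of $\Rep(G^\vee)$, that is, a unipotent element $\su$. They are $H$-linear, so $H \subset \rmZ_{G^\vee}(\su)$. \qed

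\section{Regularity of the monodromy}
\label{sec:regularity}

\subsection{Statement}

\begin{thm}
\label{thm:regular}
The unipotent element $\su$ is regular.
\end{thm}

Applying $\Phi \circ \Pi$ to the filtration of~\ref{Z:Wakimoto}, we obtain an exact tensor filtration $F^\bullet V$ of the forgetful functor of $\Rep(G^\vee)$. Such a filtration comes from a cocharacter of $G^\vee$~\cite[Chap.~IV, \S 2.4]{sr}. Conjugating $H$ and $\su$, we may assume that this is a dominant cocharacter of the dual torus. Each $\Phi\Pi(\Wak_\mu)$ is invertible, hence one-dimensional. So the top step of the filtration on the simple module of highest weight $\lambda$ has degree $\langle \lambda,2\rho \rangle$, and our cocharacter is $2\rho$:
\[
F^nV = \bigoplus_{\langle \mu,2\rho \rangle \leq n} V_\mu.
\]
Since $\su$ is unipotent and preserves this filtration, it lies in the unipotent radical $U^\vee$ of the negative Borel subgroup. By~\cite[Lemma~3.2]{steinberg}, it suffices to show that for each simple root $\alpha$ the component of $\su$ in the root subgroup of $-\alpha^\vee$ is nontrivial.

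\subsection{Restriction to a projective line}

Fix $\alpha$, and let $s$ be the corresponding reflection and $\varpi$ the corresponding fundamental coweight. Let $V$ be the simple module of highest weight $\varpi$, and set $d=\langle \varpi,2\rho \rangle$. The quotient $V/F^{d-4}V$ is two-dimensional, with weights $\varpi$ and $s\varpi=\varpi-\alpha^\vee$. Accordingly $\scE:=\sZ(V)/F^{d-4}\sZ(V)$ fits in an exact sequence
\[
0 \to \Wak_{s\varpi} \to \scE \to \nabla_{\st(\varpi)} \to 0.
\]

\begin{lem}
\label{lem:line}
The perverse sheaf $\scE$ is not equivariant under loop rotation.
\end{lem}

\begin{proof}
Set $w=w_0\st(\varpi)$ and $\scM=\Xi \star \sZ(V)$, as in the proof of Proposition~\ref{prop:braid}. Let $P_s \subset G$ be the minimal parabolic subgroup of type $s$, let $z$ be the loop parameter, and consider the fiber
\[
C := \dot{w}_0 z^\varpi P_s \Iw/\Iw \cong \mathbb{P}^1
\]
of $\pi_s$. It is contained in $\Fl_w \sqcup \Fl_{ws}$, where $|ws|=|w|-1$. Loop rotation acts on $C \cong P_s/B$ through the cocharacter $\pm\varpi$. Since $\langle \varpi,\alpha \rangle=1$, it acts freely outside two fixed points. One of them, which we call $x$, lies in $\Fl_w$.

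Let $\mu$ be a weight of $V$ other than $\varpi$ and $s\varpi$. Then either $\langle \mu^+,2\rho \rangle \leq d-2$, or $\mu \in \Wf\varpi$ and $n(\mu) \geq 2$. By~\eqref{eqn:support}, the support of $\Xi \star F^{d-4}\sZ(V)$ is thus a union of orbits of dimension at most $|w|-2$, and does not meet $C$. Hence
\[
\scK := (\Xi \star \scE)_{|C} \cong \scM_{|C}.
\]
We have $\scM \star \IC_s \cong \Xi \star \IC_s \star \sZ(V)=0$, so $\pi_{s*}\scM=0$ and $\mathsf{H}^\bullet(C,\scK)=0$. On the other hand, the proof of Proposition~\ref{prop:braid} shows that $\scK_x$ is concentrated in one degree, and that it is nonzero since there is a nonzero morphism $\scM \to \nabla_w$.

Suppose that $\scE$ is equivariant under loop rotation. The complex $\Xi \star \scE$ is a direct image along $G \times^B \Fl \to \Fl$, and loop rotation commutes with $G$. So $\Xi \star \scE$ and $\scK$ lift to the $\Gm$-equivariant derived categories. The vanishing of $\mathsf{H}^\bullet(C,\scK)$ implies that of $\mathsf{H}^\bullet_{\Gm}(C,\scK)$. By the localization theorem, the latter agrees in large degrees with $\mathsf{H}^\bullet_{\Gm}(C^{\Gm},\scK)$. But this has the direct summand $\scK_x \otimes \mathsf{H}^\bullet_{\Gm}(\mathrm{pt})$, which is unbounded. This is a contradiction.
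\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

Let $\nu$ be the endomorphism of $\scE$ induced by $\sm_V-\id$. It is nonzero by Lemma~\ref{lem:line}, \ref{P:monodromy} and~\ref{Z:monodromy}. It is nilpotent and preserves $\Wak_{s\varpi}$, whose endomorphisms are scalars, so it vanishes on this subobject. Its image is therefore a nonzero quotient of $\nabla_{\st(\varpi)}$, which is not negligible by~\ref{P:braid}. Hence $\Pi(\nu) \neq 0$, which means that $\su$ acts nontrivially on $V/F^{d-4}V$. All the root subgroups of $U^\vee$ except that of $-\alpha^\vee$ act trivially on this quotient. So the component of $\su$ in that subgroup is nontrivial. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Description of $H$}
\label{ss:description-H}

We still assume that $G$ is adjoint.

\begin{lem}
\label{lem:dimension}
We have $\dim H \geq r$.
\end{lem}

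\begin{proof}
Let $E \subset \scO(H)$ be the span of the matrix coefficients of $V_0$, a finite-dimensional subspace containing $1$. The matrix coefficients of $V_0^{\otimes(n+1)}$ span the subcoalgebra $E^{n+1}$, so every $H$-module in $\langle V_0^{\otimes(n+1)} \rangle$ is a module over the dual algebra $(E^{n+1})^*$. A module with simple top is cyclic. Theorem~\ref{thm:generation}\eqref{it:gen-2} therefore gives $\dim E^{n+1} \geq cn^r$. On the other hand $\dim E^{n+1}=O(n^{\dim H})$, because $\scO(H)$ is a finitely generated commutative algebra of Krull dimension $\dim H$.
\end{proof}

\begin{prop}
\label{prop:H}
We have $H=\rmZ_{G^\vee}(\su)$.
\end{prop}

\begin{proof}
By Chevalley's theorem, $H$ is the scheme-theoretic stabilizer of a line $D$ in some $G^\vee$-module $V$. This line corresponds to a simple subobject of $\sZ^0(V)$, which lies on a single connected component of $\Fl$. By~\S\ref{ss:central}, $D$ is then contained in an isotypic component for $\rmZ(G^\vee)$, so that $\rmZ(G^\vee) \subset H$. By Theorem~\ref{thm:regular} and~\eqref{eqn:centralizer} we thus have $H=\rmZ(G^\vee) \times H'$ with $H' \subset \rmZ_{U^\vee}(\su)$. The group $\rmZ_{U^\vee}(\su)$ is smooth of dimension $r$, and $\rmZ(G^\vee)$ is finite. By Lemma~\ref{lem:dimension}, $H'$ contains the identity component of $\rmZ_{U^\vee}(\su)$. If $\ell$ is good, this finishes the proof by~\S\ref{ss:centralizer}.

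For the remaining primes, write $G=\prod_j G_j$ as a product of simple groups, and write accordingly $\Fl=\prod_j \Fl_j$ and $\su=(\su_j)_j$. By~\S\ref{ss:centralizer} it suffices to show that each $\su_i$ lies in $H$. Enlarging $V$, we may assume that it is a direct sum of modules $\bigotimes_j V_j$ with $V_j \in \Rep(G_j^\vee)$. The central sheaf of such a module is $\boxtimes_j \sZ(V_j)$. By~\ref{Z:monodromy}, the action of $\su_i$ corresponds to the inverse of the monodromy for loop rotation on the factor $\Fl_i$ alone. This monodromy is an automorphism of the identity functor, so it preserves all subobjects. Hence $\su_i$ stabilizes $D$.
\end{proof}

Together with Proposition~\ref{prop:tannaka} and Theorem~\ref{thm:regular}, this proves Theorem~\ref{thm:main} for adjoint groups.

\subsection{The general case}

Now let $G$ be as in Theorem~\ref{thm:main}, and let $G'=G/\rmZ(G)$. We mark with a prime the objects attached to $G'$. There are natural morphisms $f : (G')^\vee \to G^\vee$ and $\Omega \to \Omega'$, the latter written $\omega \mapsto \omega'$. For an $\Omega'$-graded monoidal category $\mathsf{A}$, we denote by $\mathsf{A}_\Omega$ the $\Omega$-graded monoidal category whose part of degree $\omega$ is the part of degree $\omega'$ of $\mathsf{A}$.

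The morphism $\Fl \to \Fl'$ restricts to a universal homeomorphism from the component $\omega$ onto the component $\omega'$, see~\cite[\S 6]{pr}. Direct image therefore identifies the $\Iwu$-equivariant perverse sheaves on these two components. By our hypothesis the cokernel of $X_*(T) \to X_*(T')$ is finite of order prime to $\ell$, while unipotent automorphisms have $\ell$-power order. So the $T$-monodromy of such a sheaf is trivial if and only if its $T'$-monodromy is, and the Iwahori-equivariant subcategories correspond. Direct image commutes with convolution and with nearby cycles, and on Satake categories it induces restriction along $f$. We obtain monoidal identifications
\[
\sfP^0 \cong ((\sfP')^0)_\Omega, \qquad \Rep(G^\vee) \cong \Rep((G')^\vee)_\Omega,
\]
under which $\sZ^0$ and its monodromy are induced by $(\sZ')^0$ and its monodromy.

Let $\su'$ and $\Phi'$ be given by the adjoint case, and set $\su=f(\su')$. The morphism $f$ identifies the maximal unipotent subgroups containing $\su'$ and $\su$. So $\su$ is regular, and~\eqref{eqn:centralizer}, applied to both groups, gives
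\[
\Rep(\rmZ_{G^\vee}(\su)) \cong \Rep(\rmZ_{(G')^\vee}(\su'))_\Omega,
\]
compatibly with restriction from $G^\vee$ and $(G')^\vee$. The equivalence $\Phi'$ respects the $\Omega'$-gradings, because it does so on central sheaves and every object is a subquotient of one. The induced equivalence $\Phi=(\Phi')_\Omega$ has all the required properties. \qed

\end{document}
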